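\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\NS}{\mathrm{NS}}

\title[Lagrangian coverings in small Picard rank]{Lagrangian coverings of hyperk\"ahler manifolds of small Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type and Picard rank at least two. We show that $X$ is surface decomposable, and hence covered by Lagrangian subvarieties, if its algebraic Mukai lattice contains a class of square two having even pairing with the Mukai vector. In particular, for even $n$ the conjectures of O'Grady and Voisin hold whenever the Picard rank is at least two and the transcendental lattice has cyclic discriminant group. For every $n$ we obtain infinitely many $19$-dimensional families whose very general members are not moduli spaces of twisted sheaves on K3 surfaces.
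\end{abstract}

\maketitle

\section{Introduction}
A conjecture of O'Grady predicts that every projective hyperk\"ahler manifold $X$ is covered by Lagrangian subvarieties; see \cite{Voi20} and \cite[Conjecture~1.10]{GLZ22}. Voisin~\cite{Voi18} proposed the stronger statement that $X$ is \emph{surface decomposable}. If $X$ has dimension $2n$ and symplectic form $\sigma$, this means that there are a smooth projective variety $Z$, smooth projective surfaces $S_i$ with holomorphic $2$-forms $\eta_i$, and generically finite surjective morphisms
\[
\phi:Z\to X,\qquad \psi:Z\to S_1\times\dots\times S_n
\qquad\text{with}\qquad \phi^*\sigma=\sum\psi_i^*\eta_i .
\]
Products of curves in the $S_i$ then give a Lagrangian covering of $X$. More generally, they give mobile algebraically coisotropic subvarieties of every codimension up to $n$.

Voisin constructed surface decompositions for most of the explicitly known locally complete families. Further Lagrangian families have been obtained from cubic and Gushel--Mukai fourfolds~\cite{GLZ22,FGLZ24}. These constructions apply to finitely many polarization types in each dimension.

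The other source of examples is K3 surfaces. Let $X$ be of $K3^{[n]}$-type, $n\geqslant2$. By Markman~\cite{Mar11}, $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$ of square $2n-2$ in the Mukai lattice $\tL$. Extend the Hodge structure to $\tL$ by making $v$ a Hodge class, and let $N(X)\subset\tL$ be the lattice of Hodge classes. It has signature $(2,\rho(X)-1)$. The following is a consequence of the work of Shen--Yin--Zhao and Chen--Li--Zhang--Zhang, as we recall in Section~2.

\begin{thm}\cite{SYZ20,CLZZ24}\label{known}
If $N(X)$ contains a nonzero isotropic vector, then $X$ is surface decomposable.
\end{thm}

The hypothesis says that $X$ is birational to a moduli space of twisted sheaves on a K3 surface. It is automatic for $\rho(X)\geqslant4$. Our theorem applies in Picard ranks two and three, when there is no such surface.

\begin{main}[=Theorem \ref{mainthm}]
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type with $\rho(X)\geqslant2$. Suppose that $N(X)$ contains a class $w$ with $w^2=2$ and $(v,w)$ even. Then $X$ is surface decomposable. In particular, it is covered by Lagrangian subvarieties.
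\end{main}

There is no bound on $(v,w)$. The class $w$ exists if $\rho(X)\geqslant 2$ and the transcendental lattice has cyclic discriminant group, provided that $n$ is even or that the order of this group is not divisible by $4$ (Corollary~\ref{cyclic}). We do not settle the two conjectures in general. In particular, the proof needs an infinite group of Hodge isometries, and it gives nothing in Picard rank one.

For the proof, we attach a hyperk\"ahler manifold to each primitive positive vector of $N(X)$. The one attached to $w$ is a fourfold, and the base of a uniruled divisor in it supplies the surfaces $S_i$. On a K3 surface, extensions of stable objects form Lagrangian correspondences between the moduli spaces for $u_1$, $u_2$ and $u_1+u_2$. When $(u_1,u_2)$ is large, an integrality argument rules out all further decompositions of $u_1$ and $u_2$; a similar exclusion of walls in large degree appears in~\cite{QS22}. The correspondence is then smooth, and it survives deformations in which the K3 surface disappears. We join $w$ to $v$ by a chain of such correspondences, and show that the chain does not degenerate by computing intersection numbers, which are asymptotically values of Hermite polynomials.

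Extension correspondences have been studied in~\cite{HM98,Yos06}, and as coisotropic subvarieties in~\cite{BM14b,KLM19}. Our formula~\eqref{three} has the shape of a vertex operator amplitude, as one expects from~\cite{HM98,Joy21}.

Section~2 fixes the notation. We construct the correspondences in Section~3 and prove the Main Theorem in Section~4. Numerical criteria and examples are given in Section~5.

\section{Setting}
We first deal with the isotropic case.

\begin{proof}[Proof of Theorem \ref{known}]
By \cite[Proposition~4.1]{Huy17}, $X$ is birational to a moduli space $M$ of stable twisted sheaves on a projective K3 surface $S$. By \cite[Theorem~1.1]{CLZZ24}, there is a fixed zero-cycle $c$ such that every $E\in M$ satisfies $c_2(E)=c+p_1+\dots+p_n$ in $\mathrm{CH}_0(S)_\Q$ for some points $p_i$. Hence this relation holds on some $2n$-dimensional subvariety of $M\times S^n$ dominating $M$. By Mumford's theorem, on its resolution $\sigma_M$ is a multiple of the sum of the $n$ pullbacks of $\sigma_S$. Since $\sigma_M^n\neq0$, the projection to $S^n$ is also dominant.
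\end{proof}

Until the end of Section~4, let $X$, $v$ and $w$ be as in the Main Theorem, and assume that $N(X)$ is anisotropic. Choose a primitive sublattice $N\subset N(X)$ of rank three which contains $v$, $w$ and a positive class orthogonal to $v$. It is anisotropic of signature $(2,1)$. Put $T=N^\perp\subset\tL$ and
\[
\Omega=\{[\sigma]\in\mathbb{P}(T_\C)\mid (\sigma,\sigma)=0,\ (\sigma,\bar\sigma)>0\}.
\]
Each $t=[\sigma]\in\Omega$ defines a Hodge structure on $\tL$. We write $t_X$ for the period of $X$.

Let $u\in N$ be primitive and positive, and put $n_u=u^2/2+1$ and $|u|=\sqrt{u^2}$. A \emph{model} of $u$ at $t$ is a manifold $M$ of $K3^{[n_u]}$-type with a Hodge isometry $\theta:u^\perp\to H^2(M,\Z)$, such that $\theta^{-1}$ lies in Markman's distinguished orbit of embeddings into $\tL$ \cite[Corollary~9.5]{Mar11}. We usually suppress $\theta$, so that $\sigma$ also denotes the symplectic form of $M$. Models exist by surjectivity of the period map, and extend over a neighbourhood of $t$ by local Torelli. They are projective, because $u^\perp\cap N$ has signature $(1,1)$. By \cite[Theorem~9.8]{Mar11}, an orientation-preserving isometry which respects the distinguished orbits is a parallel transport operator. Thus for two models, one of $\pm\theta'\theta^{-1}$ is a Hodge parallel transport operator.

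Let $\Gamma$ be the group of isometries of $\tL$ acting trivially on $T$. It has finite index in $O(N)$. For positive $x\in N$, the plane $x^\perp\cap N_\R$ has two isotropic lines, which are irrational and Galois conjugate. By Pell's equation, some $g\in\Gamma$ fixes $x$ and scales these lines by $\lambda^{\pm1}$ with $\lambda>1$. We call $g$ \emph{hyperbolic with axis $x$}. Suppose that $a,b\in N\setminus\Q x$ have projections $a_\perp,b_\perp$ to $x^\perp$. Then
\begin{equation}\label{growth}
(a,g^kb)=\alpha\lambda^k+\beta\lambda^{-k}+\mathrm{const},\qquad 4\alpha\beta=a_\perp^2\,b_\perp^2\neq0 .
\end{equation}
In particular, if $a_\perp^2b_\perp^2<0$ then $(a,g^kb)\to+\infty$, after possibly inverting $g$.

We will use two standard facts about effective cycles $Z$ on compact K\"ahler manifolds.
\begin{itemize}
\item[(C1)] A holomorphic $2$-form $\omega$ vanishes on every component of $Z$ if and only if $[Z]\cup\omega=0$. For the `if' part, integrate $\omega\bar\omega$ against a power of a K\"ahler class.
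\item[(C2)] In a smooth family over a ball, a class which is effective on a non-meagre set of fibres is effective on all fibres. Indeed, the relative cycles of this class form a space which is proper over the ball, by Bishop's theorem.
\end{itemize}

\section{Correspondences from extensions}
\subsection{Admissible pairs}
Let $u_1,u_2\in N$ be primitive and positive, with $u_3=u_1+u_2$ primitive and $m=(u_1,u_2)>|u_1||u_2|$. Write $n_i=n_{u_i}$, so that $n_3=n_1+n_2+m-1$. The saturation $H$ of $\Z u_1+\Z u_2$ has signature $(1,1)$. Put $b_{ik}=\bigl((u_i,u_k)+|u_i||u_k|\bigr)^{-1}$, and let $A(c_1,c_2)$ be the coefficient of $x_1^{c_1}x_2^{c_2}$ in
\begin{equation}\label{series}
\exp(x_1+x_2+b_{12}x_1x_2)\,(1-b_{13}x_1-b_{23}x_2)^{m-1+c_1+c_2}.
\end{equation}
We call the pair $u_1,u_2$ \emph{admissible} if, in addition:
\begin{itemize}
\item[(A1)] every $a=pu_1+qu_2\in H$ with $a^2\geqslant-2$ and $0\leqslant(a,u_3)\leqslant u_3^2$ has $p,q\geqslant0$;
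\item[(A2)] $A(c_1,c_2)\neq0$ for $0\leqslant c_1\leqslant n_1$ and $0\leqslant c_2\leqslant n_2$.
\end{itemize}
For $a,b,x\in N$ we set $R(a,b;x)=b^2(a,x)^2-a^2(b,x)^2$.

\begin{lem}\label{stretch}
Let $u,u'\in N$ be primitive and positive, with $u+u'$ primitive. Let $g$ be hyperbolic with axis $x$, and assume that $R=R(u,u';x)\neq0$. Then $u+g^ku'$ is primitive for sufficiently divisible $k$. If $(u,g^ku')\to+\infty$, then the pair $u,g^ku'$ is admissible for sufficiently large and divisible $k$.
\end{lem}
\begin{proof}
Put $u_1=u$ and $u_2=g^ku'$, and let $\iota$ be the divisibility of $u_2$ in $N/\Z u$. Then $u_2\equiv\mu u$ modulo $\iota N$ for some integer $\mu$. So $u'^2\equiv\mu^2u^2$ and $(u',x)\equiv\mu(u,x)$ modulo $\iota$, and $\iota$ divides $R$. A prime dividing $u_1+u_2$ divides $\iota$. If $g^k\equiv1$ modulo $R$, it would therefore divide $u+u'$. This proves the first claim.

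Now let $m\to\infty$. The squares $u_1^2,u_2^2$ are fixed and $\iota=[H:\Z u_1+\Z u_2]$ is bounded. A class $a$ violating (A1) has $p,q\in\iota^{-1}\Z$ and $pq<0$. The ratio $(u_1,u_3)/(u_2,u_3)$ eventually lies in $[\frac12,2]$, so the bound on $(a,u_3)$ gives $|p|\leqslant3+2|q|\leqslant(3\iota+2)|q|$. The same holds with $p$ and $q$ exchanged. Then $a^2\geqslant-2$ implies
\[
2m\leqslant\frac{2+p^2u_1^2+q^2u_2^2}{|pq|}\leqslant2\iota^2+(3\iota+2)(u_1^2+u_2^2),
\]
which fails for large $m$.

For (A2), we have $b_{12}=m^{-1}+O(m^{-2})$ and $b_{i3}=m^{-1}-s_im^{-3/2}+O(m^{-2})$, where $s_i=\sqrt2\,|u_i|=2\sqrt{n_i-1}$. After replacing $x_i$ by $\sqrt m\,x_i$, the logarithm of \eqref{series} converges coefficientwise to
\[
s_1x_1+s_2x_2+x_1x_2-\tfrac12(x_1+x_2)^2=\sum_{i=1,2}\bigl(s_ix_i-\tfrac12x_i^2\bigr).
\]
Hence $m^{(c_1+c_2)/2}A(c_1,c_2)$ tends to $\prod_i He_{c_i}(s_i)/c_i!$, where $He_c$ is the monic Hermite polynomial. For $c\geqslant1$, the roots of $He_c$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{c-1}$. If $c\leqslant n_i$, all row sums of this matrix are less than $s_i$. So the limit is positive.
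\end{proof}

The rest of this section proves the following. We write $\sigma_i$ for the symplectic form of $M_i$.

\begin{prop}\label{corr}
Let $u_1,u_2$ be admissible. For $t$ in a dense open subset of $\Omega$, there are models $M_i$ of $u_i$, nonzero isotropic classes $f_i\in u_i^\perp\cap N_\R$, and a submanifold $P\subset M_1\times M_2\times M_3$ which is Lagrangian for $\sigma_1+\sigma_2-\sigma_3$, such that
\begin{equation}\label{nonzero}
\int_P f_1^{n_1-j_1}\sigma_1^{j_1}\cdot f_2^{n_2-j_2}\sigma_2^{j_2}\cdot f_3^{n_3-j_1-j_2}\bar\sigma_3^{\,j_1+j_2}\neq0
\end{equation}
for all $0\leqslant j_1\leqslant n_1$ and $0\leqslant j_2\leqslant n_2$.
\end{prop}

\subsection{Construction on a K3 surface}
Let $e\in H^\perp\cap N_\R$ satisfy $e^2=1$, and set $\zeta(a)=(u_3+\sqrt{-1}e,a)$. The hyperplanes orthogonal to negative vectors of bounded square in $T^\vee$ are locally finite in $\Omega$. Choose $t_0=[\sigma_0]$ off these hyperplanes, for a large bound, so that its lattice $N_0$ of Hodge classes has rank $22$. Such points are dense in $\Omega$. If $a^2\geqslant-2$ and $|\zeta(a)|\leqslant u_3^2$, then the square of the projection of $a$ to $T^\vee$ is bounded below. Our choice therefore ensures that
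\begin{equation}\label{inN}
a\in N_0,\quad a^2\geqslant-2,\quad|\zeta(a)|\leqslant u_3^2\quad\Longrightarrow\quad a\in N .
\end{equation}
By \cite[Corollary~1.13.5]{Nik79}, $N_0$ contains a unimodular hyperbolic plane. So $\tL$ with the period $t_0$ is the Mukai lattice of a projective K3 surface $S$.

By \eqref{inN} and (A1), $\zeta$ does not vanish on any $(-2)$-class of $N_0$. For one choice of the sign of $e$, it is therefore the central charge of a stability condition $\tau_0\in\mathrm{Stab}^\dagger(S)$ \cite[Theorem~1.1]{Bri08}. Consider a $\tau_0$-semistable object of class $u_1$ or $u_2$. The classes of its stable factors lie in $H$ by \eqref{inN}, and are non-negative combinations of $u_1,u_2$ by (A1). As $u_1$ and $u_2$ are primitive, the object is stable.

Put $M_i=M_{\tau_0}(u_i)$ for $i=1,2$. Put $M_3=M_{\tau_+}(u_3)$, where $\tau_+$ is generic, close to $\tau_0$, and gives $u_2$ smaller phase than $u_1$. These are models at $t_0$, with $\theta$ the Mukai homomorphism; see \cite{BM14a} and \cite[Section~3]{BM14b}.

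Objects $E_1\in M_1$ and $E_2\in M_2$ are stable of the same phase and not isomorphic. So the spaces $\mathrm{Ext}^1(E_1,E_2)$ form a twisted vector bundle $\Vcal$ of rank $m$ on $M_1\times M_2$, and the other Ext groups vanish. Let $\pi:P\to M_1\times M_2$ be the bundle of lines in $\Vcal$. In a non-split extension $E_2\to E\to E_1$, the only nonzero proper subobject of the same $\tau_0$-phase is $E_2$. Hence $E$ is $\tau_+$-stable (compare \cite[Sections~9 and~14]{BM14b}), and we get a morphism $P\to M_3$.

Since $\mathrm{Hom}(E_2,E_1)=0$ and the $E_i$ are simple, $E$ determines the extension class up to a scalar. The same is true over the dual numbers. Thus $P$ embeds in $M_1\times M_2\times M_3$. Its dimension is $n_1+n_2+n_3$, and additivity of Mukai vectors gives
\begin{equation}\label{additive}
\theta_3(\alpha)|_P=\theta_1(\alpha)|_P+\theta_2(\alpha)|_P\qquad\text{for }\alpha\in H^\perp .
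\end{equation}
So $P$ is Lagrangian.

\subsection{Deformation}
Fix a polarization $L$ of $S$, and let $U^+=H^0(S,\Z)\oplus\Z L\oplus H^4(S,\Z)$. Let $G_0\subset SO(N_0)$ be the finite index subgroup of orientation-preserving isometries which act trivially on the discriminant group. For $\Lambda=N$ or $\Lambda=\Z u_i$, let $\Delta_\Lambda$ be the germ at $t_0$ of the quadric of isotropic lines in $\Lambda^\perp_\C$. For $\gamma\in G_0$, let $B_\gamma\subset\Delta_\Lambda$ be the locus orthogonal to $\gamma U^+$.

There is an autoequivalence of $\mathrm{D}^b(S)$ inducing $\gamma^{-1}$ \cite[Corollary~10.13]{Huy06}. After applying it, $B_\gamma$ parametrizes polarized deformations of $S$ on which the classes $\gamma^{-1}\Lambda$ stay algebraic. For such a class, the relative moduli space of simple complexes without negative self-extensions is smooth over the base \cite[Theorem~1.4]{Per22}. So if $u_i\in\Lambda$, then $M_i$ deforms along $B_\gamma$, with the prescribed periods, together with its twisted universal family.

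\begin{lem}\label{dense}
A holomorphic function on $\Delta_\Lambda$ which vanishes on every $B_\gamma$ is zero.
\end{lem}
\begin{proof}
Let $F=(\Lambda^\perp\cap N_0)_\C$. The map $k\mapsto[\sigma_0+k-\frac{k^2}{2(\sigma_0,\bar\sigma_0)}\bar\sigma_0]$ identifies $\Delta_\Lambda$ with the germ $(F,0)$, and $B_\gamma$ with the linear subspace $F\cap(\gamma U^+)^\perp$. We may therefore assume that the function is a homogeneous polynomial. The group $G_0$ is Zariski dense in $SO(N_{0,\C})$. So the polynomial vanishes on $F\cap(\gamma U^+)^\perp$ for every complex $\gamma$ for which this subspace has codimension three. Given a non-isotropic $k\in F$, Witt's theorem provides $\gamma$ with $\gamma U^+_\C\subset F\cap k^\perp$. Hence the polynomial vanishes at $k$.
\end{proof}

We can now deform $P$ over $\Delta_N=(\Omega,t_0)$; compare~\cite{Voi92}. Its normal bundle $\Omega^1_P$ has no sections. So the germ of the relative Douady space at $P$ is a closed subspace of $\Delta_N$. The bundle $\Vcal$ and the universal extension deform along each $B_\gamma$, so this subspace contains every $B_\gamma$. By Lemma~\ref{dense} it is all of $\Delta_N$. The deformed submanifolds are Lagrangian by \eqref{additive}. It remains to prove \eqref{nonzero}, which can be computed topologically at $t_0$.

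\subsection{Intersection numbers}
For $i=1,2$, write the Mukai vector of the twisted universal family as
\[
\vbf_i=u_i+\vbf_{i,1}+\vbf_{i,2}+\cdots,\qquad\vbf_{i,k}\in\tL\otimes H^{2k}(M_i,\Q).
\]
It is defined up to the exponential of a rational divisor class, and we normalize it by $(\vbf_{i,1},u_i)=0$. We fix the sign of the Mukai homomorphism so that $\theta_i(\alpha)=(\vbf_{i,1},\alpha)$.

\begin{lem}\label{subst}
Let $\epsilon\in u_i^\perp\otimes\C$ be isotropic, and let $Q$ be a polynomial in the classes $(\vbf_{i,k},\alpha)$. Then $\frac1{n_i!}\int_{M_i}\theta_i(\epsilon)^{n_i}Q$ is the coefficient of $x^{n_i}$ in the result of substituting $\vbf_{i,1}=x\epsilon$, and $\vbf_{i,k}=0$ for $k\geqslant2$, into $Q$.
\end{lem}
\begin{proof}
Both quantities are homogeneous polynomials of degree $n_i$ in $\epsilon$. By Lemma~\ref{dense} with $\Lambda=\Z u_i$, we may assume that $[\epsilon]\in B_\gamma$ and work on the corresponding deformation of $M_i$. There $\theta_i(\epsilon)$ is the symplectic form, so only the image of $Q$ in the quotient ring $\bigoplus_kH^{0,2k}$ matters. If $\alpha$ has type $(1+p,1-p)$, then $(\vbf_{i,k},\alpha)$ has type $(k+p,k-p)$, and $|p|\leqslant1$. Its image is therefore zero for $k\geqslant2$. For $k=1$ the image is $(\epsilon,\alpha)x$, where $x=\theta_i(\bar\epsilon)/(\epsilon,\bar\epsilon)$. Finally, the Fujiki relation gives $\int\theta_i(\epsilon)^{n_i}x^{n_i}=n_i!$.
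\end{proof}

Let $\epsilon_i\in u_i^\perp\otimes\C$ be isotropic for $i=1,2,3$. By Grothendieck--Riemann--Roch, $\mathrm{ch}(\Vcal)=(\vbf_1^\vee,\vbf_2)$, where $\vee$ acts by $(-1)^k$ on $H^{2k}(M_1)$. The substitution of Lemma~\ref{subst} turns this into $(u_1-x_1\epsilon_1,u_2+x_2\epsilon_2)$. Let $\xi$ be the tautological hyperplane class of $P$. Then the Segre class $\sum_k\pi_*\xi^{m-1+k}=c(\Vcal)^{-1}$ becomes
\[
\exp\bigl(x_1(\epsilon_1,u_2)-x_2(\epsilon_2,u_1)-x_1x_2(\epsilon_1,\epsilon_2)\bigr).
\]
The universal extension has Mukai vector $\vbf_1+\vbf_2e^\xi$. So $\theta_3(\epsilon_3)|_P$ becomes $(\epsilon_3,u_2)\xi+x_1(\epsilon_1,\epsilon_3)+x_2(\epsilon_2,\epsilon_3)$. Expanding its $n_3$-th power, we find that $\int_P\prod_i\theta_i(\epsilon_i)^{n_i}/n_i!$ is the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in
\begin{equation}\label{three}
\begin{split}
\exp\bigl(&x_1(\epsilon_1,u_2)-x_2(\epsilon_2,u_1)+x_3(\epsilon_3,u_2)\\
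&-x_1x_2(\epsilon_1,\epsilon_2)+x_1x_3(\epsilon_1,\epsilon_3)+x_2x_3(\epsilon_2,\epsilon_3)\bigr).
\end{split}
\end{equation}

Put $D=m^2-u_1^2u_2^2$. Let $J$ be the involution of $H_\R$ acting by $\pm1$ on its two isotropic lines, with the sign chosen so that $(Ju_1,u_2)=\sqrt D$. It satisfies $(Ja,a)=0$ and $(Ja,Jb)=-(a,b)$. Thus $f_i=e+Ju_i/|u_i|$ is isotropic and orthogonal to $u_i$. For $\epsilon_i=f_i$, after replacing $x_i$ by $|u_i|x_i/\sqrt D$, the exponent in \eqref{three} is
\[
x_1+x_2+x_3+b_{12}x_1x_2-b_{13}x_1x_3-b_{23}x_2x_3 .
\]
Now take $\epsilon_1=f_1+r_1\sigma$, $\epsilon_2=f_2+r_2\sigma$ and $\epsilon_3=f_3+r_3\bar\sigma$, where $[\sigma]\in\Omega$. This adds $(\sigma,\bar\sigma)r_3x_3(r_1x_1+r_2x_2)$ to the exponent in \eqref{three}. Comparing coefficients of $r_1^{j_1}r_2^{j_2}r_3^{j_1+j_2}$ shows that the integral in \eqref{nonzero} is a positive multiple of $A(n_1-j_1,n_2-j_2)$. By (A2), this proves Proposition~\ref{corr}.\qed

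\section{Proof of the Main Theorem}
Call $t\in\Omega$ \emph{general} if its lattice of Hodge classes is $N$ and Proposition~\ref{corr} applies at $t$ to every admissible pair. The remaining points form a meagre set. Fix a general $t$ and a model $W$ of $w$ at $t$. It is a fourfold of $K3^{[2]}$-type.

\subsection{Good vectors}
Let $(Y,\sigma_Y)$ be a projective holomorphic symplectic manifold of dimension $2k$. Consider smooth projective varieties $Z$ of dimension $k+j$, with morphisms $\phi:Z\to Y$ and $\psi_1,\dots,\psi_j:Z\to W$, such that
\[
\dim\psi_i(Z)\leqslant2\qquad\text{and}\qquad\phi^*\sigma_Y=\sum_{i=1}^j\pm\,\psi_i^*\sigma_W .
\]
Let $\Zcal_j(Y)\subset H^{2k-2j}(Y,\R)$ be the span of the classes $\phi_*[Z]$. For instance, $\Zcal_0(Y)$ is spanned by the Lagrangian subvarieties. These subspaces are defined over $\Q$, do not depend on the sign of $\sigma_Y$, and satisfy $\Zcal_j(Y)\otimes\Zcal_{j'}(Y')\subset\Zcal_{j+j'}(Y\times Y')$.

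\begin{lem}\label{transfer}
If the subvariety $C\subset Y\times Y'$ is Lagrangian for $\sigma_Y-\sigma_{Y'}$, then $[C]_*\Zcal_j(Y)\subset\Zcal_j(Y')$.
\end{lem}
\begin{proof}
Let $\widetilde C$ be a resolution of $C$. The refined intersection product of $Z$ and $\widetilde C$ over $Y$ is represented by a cycle of dimension $\frac12\dim Y'+j$ on $Z\times_Y\widetilde C$. Its image in $Y'$ has class $[C]_*\phi_*[Z]$. A resolution of any component of this cycle maps to both $Z$ and $\widetilde C$, so on it we have $\sigma_{Y'}=\sigma_Y=\sum\pm\psi_i^*\sigma_W$.
\end{proof}

By the global Torelli theorem and Huybrechts' description of inseparable points \cite[Theorems~2.2 and~3.2]{Mar11}, a Hodge parallel transport operator on $H^2$ extends to an isomorphism of cohomology rings induced by an effective cycle. The components of this cycle are Lagrangian by (C1). So the ring isomorphism preserves $\Zcal_j$.

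Let $u\in N$ be primitive and positive, with a model $M$, and let $0\leqslant j\leqslant n_u$. We say that $u$ is \emph{$j$-good} if $f^{n_u-j}\in\Zcal_j(M)$ for all isotropic $f\in\NS(M)_\R$. By the previous paragraph, this does not depend on the model and is invariant under $\Gamma$.

\begin{lem}\label{extract}
Put $c=n_u-j$. Suppose that $\int_My\,f^c(\sigma\bar\sigma)^j\neq0$ for some $y\in\Zcal_j(M)$ and some isotropic $f\in\NS(M)_\R$. Then $u$ is $j$-good.
\end{lem}
\begin{proof}
We may assume that $c>0$. Let $g$ be hyperbolic with axis $u$, with $gf=\lambda f$, and let $f'$ span the other isotropic line. Let $G$ be the ring automorphism of $H^*(M,\R)$ extending $g$ as above. The integral in the statement is a nonzero linear form on $\Zcal_j(M)$, and composing it with $G$ multiplies it by $\lambda^{-c}$. So $G$ has an eigenvector in $\Zcal_j(M)$ with eigenvalue $\lambda^{-c}$.

We claim that this eigenvector is a multiple of $f'^c$; compare~\cite{BKLV17}. The Lie algebra $\mathfrak{so}(H^2)$ acts on $H^*(M)$ by derivations. It lies in the Lie algebra generated by the Lefschetz $\mathfrak{sl}_2$-triples, and over $\C$ it contains the operator acting by $(p-q)/2$ on $H^{p,q}$ \cite{LL97,Ver96}. Write $g=\exp(\delta\log\lambda)$ with $\delta\in\mathfrak{so}(H^2)$ of eigenvalues $0,\pm1$. The ring automorphism $G\exp(-\delta\log\lambda)$ is trivial on $H^2$. It therefore commutes with $\mathfrak{so}(H^2)$ and preserves the Hodge--Riemann forms, so its eigenvalues have modulus one. Our eigenvector thus lies in the $(-c)$-eigenspace of $\delta$ on $H^{2c}$. Over $\C$, $\delta$ is conjugate to $(p-q)/2$, so this eigenspace has dimension $h^{0,2c}=1$. It contains $f'^c\neq0$, which proves the claim.

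Hence $f'^c\in\Zcal_j(M)$. Galois conjugation gives $f^c\in\Zcal_j(M)$.
\end{proof}

\begin{lem}\label{add}
Let $u_1,u_2$ be admissible.
\begin{enumerate}
\item If $u_1$ is $j_1$-good and $u_2$ is $j_2$-good, then $u_3$ is $(j_1+j_2)$-good.
\item If $u_3$ is $j$-good, $u_2$ is $0$-good and $j\leqslant n_1$, then $u_1$ is $j$-good.
\end{enumerate}
\end{lem}
\begin{proof}
On $M_i$, any product of $n_i+1$ classes from an isotropic subspace of $H^2$ vanishes~\cite{Ver96}. For (1), the class $y=[P]_*(f_1^{n_1-j_1}f_2^{n_2-j_2})$ lies in $\Zcal_{j_1+j_2}(M_3)$ by Lemma~\ref{transfer}. By the vanishing, we may replace $\sigma_1^{j_1}\sigma_2^{j_2}$ in \eqref{nonzero} by $(\sigma_1+\sigma_2)^{j_1+j_2}=\sigma_3^{j_1+j_2}$. So Lemma~\ref{extract} applies to $y$.

For (2), view $P$ as a correspondence from $(M_3\times M_2,\sigma_3-\sigma_2)$ to $M_1$, and take $y=[P]_*(f_3^{n_3-j}f_2^{n_2})\in\Zcal_j(M_1)$. Consider \eqref{nonzero} with $j_1=j$ and $j_2=0$. Since $f_2^{n_2}\bar\sigma_2=0$, we may replace $\bar\sigma_3$ by $\bar\sigma_1$, and Lemma~\ref{extract} applies again.
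\end{proof}

Put $K=w^\perp\cap N$.

\begin{lem}\label{seed}
The vector $w$ is both $1$-good and $0$-good. Every primitive positive $z\in K$ is $0$-good.
\end{lem}
\begin{proof}
Every projective fourfold of $K3^{[2]}$-type contains a uniruled divisor \cite[Theorem~1.2 and the remarks following it]{CMP19}. Let $\widetilde E$ be a resolution of such a prime divisor $E\subset W$. The pullback of $\sigma_W$ to $\widetilde E$ is nonzero, and it descends to the base $\Sigma$ of the maximal rationally connected fibration. So $\Sigma$ is a surface, and we may assume that $\widetilde E\to\Sigma$ is a morphism. Choose a surface $\Sigma'\subset\widetilde E$ dominating $\Sigma$, and resolve a component of $\widetilde E\times_\Sigma\Sigma'$ dominating $\widetilde E$. Its two maps to $W$ show that $[E]\in\Zcal_1(W)$. The class $[E]$ pairs nontrivially with some isotropic $f$, so $w$ is $1$-good by Lemma~\ref{extract}. Note also that the preimage of a general curve in $\Sigma$ gives a Lagrangian surface, in any projective fourfold of $K3^{[2]}$-type.

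Now let $M$ be a model of some $u$, and let $h\in\NS(M)$ be positive. Suppose that the very general deformation of $(M,h)$ contains a Lagrangian subvariety $C$. On such a deformation, $\pm h$ is ample and $h^\perp$ is the transcendental lattice. The pullback of $h^\perp$ to a resolution of $C$ vanishes, because that of the symplectic form does. By Baire's theorem, (C2) and (C1), some such class $[C]$ lies in $\Zcal_0(M)$. For nonzero isotropic $f\in\NS(M)_\R$ we have
\[
\int_Cf^{n_u}=\Bigl(\frac{(f,h)}{(h,h)}\Bigr)^{n_u}\int_Ch^{n_u}\neq0 ,
\]
so $u$ is $0$-good.

This applies to $u=w$ with any $h$. It also applies to $u=z$ with $h=\theta(w)$. Indeed, a manifold of $K3^{[k]}$-type with a polarization of square two has an antisymplectic involution whose fixed locus is nonempty and Lagrangian \cite[Main Theorem]{FMOS22}.
\end{proof}

\subsection{Moving through the lattice}
\begin{lem}\label{move}
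Let $u$ and $u+d$ be primitive and positive, with $d^2>0$ and $n_u,n_{u+d}\geqslant j$. Suppose that there is $z\in N$ such that:
\begin{itemize}
\item $z$ and $z-d$ are $0$-good, and $u+z$ is primitive;
\item $R(u,z;d)\neq0$ and $R(u+d,z-d;d)\neq0$;
\item $(u,g^kz)\to+\infty$ for some hyperbolic $g$ with axis $d$.
\end{itemize}
Then $u$ is $j$-good if and only if $u+d$ is $j$-good.
\end{lem}
\begin{proof}
The numbers $(u,g^kz)$ and $(u+d,g^k(z-d))$ differ by a constant. By Lemma~\ref{stretch}, the pair $u,g^kz$ and the pair $u+d,g^k(z-d)$ are both admissible for suitable $k$. They have the same sum, so Lemma~\ref{add} applies.
\end{proof}

\begin{prop}\label{allgood}
Let $u\in N$ be primitive and positive with $(u,w)$ even. Then $u$ is $j$-good for all $0\leqslant j\leqslant n_u$.
\end{prop}
\begin{proof}
The vectors in question have the form $aw+y$ with $a\in\Z$ and $y\in K$. We use the following elementary sieve. Given three vectors $e_1,e_2,e_3\in N$, the $z\in K$ for which all $z+e_i$ are primitive have positive density in every open cone of $K_\R$. Indeed, each prime $p$ excludes at most three of the $p^2$ classes of $K/pK$, and the primes $p>p_0$ together exclude a set of upper density $O(1/p_0)$.

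{\bf Step 1: changing $y$.} Let $u$ and $u+d$ be primitive and positive with $n_u,n_{u+d}\geqslant j$, where $d\in K$ is positive and $u\notin\Q d$. Let $g$ be hyperbolic with axis $d$. By \eqref{growth}, we have $(u,g^kz)\to+\infty$ for all $z\in K$ on one side of the line $\R d$. On that side, choose a large positive $z$ such that $z-d$ is positive and $z$, $z-d$, $u+z$ are primitive. The two numbers $R$ in Lemma~\ref{move} are nonzero polynomials in $z$, so we may assume that they do not vanish. By Lemmas~\ref{seed} and~\ref{move}, $u$ is $j$-good if and only if $u+d$ is.

{\bf Step 2: adding $w$.} Let $z\in K$ be positive, with $z$ and $z+w$ primitive. Choose $x\in N$ whose direction is close to that of $w$, such that $x$ and $w$ span an indefinite plane. The projections of $w$ and $z$ to $x^\perp$ are then negative and positive respectively. These are open conditions on $x$, so we may also assume that $R(w,z;x)\neq0$. By \eqref{growth} and Lemma~\ref{stretch}, there is a hyperbolic $h$ with axis $x$ such that $m=(w,h^lz)\to+\infty$, and the pair $w,h^lz$ is admissible for large and divisible $l$.

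{\bf Step 3: changing $a$.} Let $y\in K$ be primitive and positive, with $n_y\geqslant j$ and $y\not\equiv w$ modulo $2N$. Then $aw+y$ is primitive for every $a\in\Z$. We claim that $u=aw+y$ is $j$-good if and only if $u+w$ is.

Choose a positive $z\in K$, not proportional to $u+w$, such that $z$, $z+w$ and $z+u+w$ are primitive. Apply Step~2, requiring also that $R(u+w,z;x)\neq0$, and put $z_1=h^lz$. Then $z_1$ and $z_1+w$ are $0$-good, by Lemmas~\ref{seed} and~\ref{add}. The vector $u+w+z_1$ is primitive by Lemma~\ref{stretch}. For large $m$, the numbers
\begin{align*}
R(u,z_1+w;w)&=4a^2(z^2+2m+2)-u^2(m+2)^2,\\
R(u+w,z_1;w)&=4(a+1)^2z^2-(u+w)^2m^2
\end{align*}
are negative. The projections of $u$ and $z_1+w$ to $w^\perp$ have squares $y^2>0$ and $z^2-m^2/2<0$. By \eqref{growth}, Lemma~\ref{move} applies with $d=w$ and the vector $z_1+w$. This proves the claim.

{\bf Step 4: induction on $j$.} Let $aw+y$ and $a'w+y'$ be primitive and positive, with squares at least $2j-2$. Choose $y_1$ as in Step~3, large and general, so that $y_1-y$ and $y_1-y'$ are positive. Steps~1 and~3 connect the four vectors
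\[
aw+y,\qquad aw+y_1,\qquad a'w+y_1,\qquad a'w+y' .
\]
So for each $j$ it suffices to find one $j$-good vector having even pairing with $w$. For $j=0$ this is Lemma~\ref{seed}. Assume the proposition for $j$, and apply Step~2 with $n_z\geqslant j$ and $h^l\equiv1$ modulo $2$. Then $h^lz$ is $j$-good and $w$ is $1$-good. Hence $w+h^lz$ is $(j+1)$-good, and its pairing with $w$ is even.
\end{proof}

\begin{thm}\label{mainthm}
Under the hypotheses of the Main Theorem, $X$ is surface decomposable.
\end{thm}
\begin{proof}
By Theorem~\ref{known} we may keep the assumption that $N(X)$ is anisotropic. Choose a model $W_0$ of $w$ at $t_X$. Extend $X$ and $W_0$ to families of models $X_t$ and $W_t$ over a ball around $t_X$ in $\Omega$. For general $t$, the vector $v$ is $n$-good by Proposition~\ref{allgood}, so $\Zcal_n(X_t)=H^0(X_t,\R)$. This gives a $2n$-dimensional subvariety $Z_t\subset X_t\times W_t^n$ such that
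\[
\mathrm{pr}_{X*}[Z_t]\neq0,\qquad [Z_t]\cup\Bigl(\sigma_{X_t}-\sum\pm\,\mathrm{pr}_i^*\sigma_{W_t}\Bigr)=0,\qquad[Z_t]\cup\mathrm{pr}_i^*H^6(W_t,\R)=0 .
\]
By Baire's theorem, one class $[Z_t]$ and one choice of signs occur for a non-meagre set of $t$. The first and third conditions are topological and the second is holomorphic in $t$, so all three hold at $t_X$. By (C2) the class is effective on $X\times W_0^n$.

Let $Z$ be a resolution of a component which dominates $X$. By (C1), we have $\sigma_X=\sum\pm\mathrm{pr}_i^*\sigma_{W_0}$ on $Z$. The third condition, applied to the cube of a K\"ahler class, shows that each $\mathrm{pr}_i(Z)$ has dimension at most two. Since $\sigma_X^n\neq0$, these images are surfaces and $Z$ dominates their product. Resolving the surfaces and blowing up $Z$ gives a surface decomposition.
\end{proof}

\section{Applications}
\subsection{A criterion on the discriminant group}
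\begin{cor}\label{cyclic}
Let $X$ be projective of $K3^{[n]}$-type with $\rho(X)\geqslant2$. Suppose that the discriminant group of its transcendental lattice can be generated by $\rho(X)-1$ elements. If $n$ is odd, suppose also that its order is not divisible by $4$. Then $X$ is surface decomposable and covered by Lagrangian subvarieties.
\end{cor}
\begin{proof}
The lattice $N(X)$ is indefinite of rank $\rho(X)+1$, and has the same discriminant group. Each $N(X)\otimes\Z_p$ therefore contains an even unimodular plane, and so represents $2$. By \cite[Corollary~1.13.3]{Nik79}, $N(X)$ is unique in its genus. Hence it contains a class $w$ with $w^2=2$. We are done unless $(v,w)$ is odd.

In that case we look for $a\in N(X)\otimes\Z_2$ with $a^2/2$ odd, $(a,w)$ odd and $(a,v)$ even. If $n$ is even, take $a=v$. If $n$ is odd, note that $v$ and $w$ span a unimodular plane over $\Z_2$. Its complement is nonzero and has determinant not divisible by $4$, so it contains some $y$ with $y^2/2$ odd. Take $a=v+y$.

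Now $w$ and $a$ span an orthogonal summand isometric to $A_2\otimes\Z_2$. A rotation of order three of this summand sends $w$ to $a$ modulo $2$. It has determinant one and trivial spinor norm. By strong approximation \cite[104:4]{OMe63}, it is congruent modulo $2$ to an isometry $\gamma$ of $N(X)$. Then $(v,\gamma w)$ is even, and the Main Theorem applies to $\gamma w$.
\end{proof}

\subsection{Examples in every dimension}
\begin{prop}
For every $n\geqslant2$ there are infinitely many $19$-dimensional families of surface decomposable manifolds of $K3^{[n]}$-type whose very general member $X$ has the following properties:
\begin{enumerate}
\item $X$ has no rational Lagrangian fibration, and is not birational to a moduli space of twisted sheaves on a K3 surface;
\item $X$ is not birational to a moduli space of stable objects in the Kuznetsov component of a cubic or Gushel--Mukai fourfold.
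\end{enumerate}
\end{prop}
\begin{proof}
Let $p\geqslant5$ be one of the infinitely many primes for which $n-1$ is a nonzero square modulo $p$. Choose $a$ such that $a^2-n+1=pb$, with $b$ positive and prime to $p$. Choose $c>0$ such that $bc$ is not a square modulo $p$. Put
\[
N=\langle2\rangle\oplus\langle-2pb\rangle\oplus\langle2pc\rangle,\qquad v=(a,1,0),\qquad w=(1,0,0).
\]
Then $v^2=2n-2$ and $(v,w)=2a$. Embed $N$ primitively in $\tL$. The Main Theorem applies to all models $X$ of $v$ over $\Omega$, and the very general one has $N(X)=N$. This lattice is anisotropic over $\Q_p$, which gives (1). Its form has rank one modulo $p$, so it contains neither $A_2$ nor $A_1\oplus A_1$. The algebraic Mukai lattices of the two Kuznetsov components contain these respective lattices, which gives (2).
\end{proof}

\begin{rem}
The Main Theorem applies along infinitely many divisors in every component of the moduli space of polarized manifolds $(X,h)$ of $K3^{[n]}$-type. Indeed, $\langle v,h\rangle^\perp\subset\tL$ contains a unimodular hyperbolic plane $U$, with standard basis $e_1,e_2$. Choose $w_0\in U^\perp$ with $(w_0,v)$ large and even, and put $w=w_0+e_1+(1-w_0^2/2)e_2$. Then $w^2=2$. The projection of $w$ is a primitive vector of the dual lattice of $\langle v,h\rangle^\perp$, and its square tends to $-\infty$ as $(w_0,v)$ grows. The loci on which these classes $w$ are algebraic therefore give infinitely many distinct divisors.
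\end{rem}

\end{document}
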